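\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\lambda}
\newcommand{\Eu}{\operatorname{Eu}}

\begin{document}

\title{A SHORT PROOF OF THE MIRROR THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper gives a short proof of Givental's mirror theorem \cite{G} for
complete intersections in projective space. The proof rests on two pieces of
geometry in the space of stable maps to $\CC P^n$ with two marked points: one
linear relation between divisors (Section 2), and the torus weights at a
multiple cover of a line (Section 3).

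In Section 4 we deduce from them the equivariant mirror formula for all Fano and
Calabi--Yau complete intersections at once. In Section 5 we specialize to
dimension $3$ and obtain the following statement.

\begin{main}
Let $X\subset\CC P^n$ be a non-singular Calabi--Yau $3$-fold cut out by $r=n-3$
equations of degrees $l_1,\dots,l_r$, so that $\sum l_a=n+1$. Put
$\kappa=l_1\cdots l_r$, and let $n_d$ be the virtual number of rational curves
of degree $d$ on $X$. Define $I_0,\dots,I_3$ by
\[
\sum_{k=0}^3 I_k(t)P^k=\sum_{d=0}^\infty e^{(P+d)t}\,
\frac{\prod_{a}\prod_{m=1}^{l_ad}(l_aP+m)}{\prod_{m=1}^d(P+m)^{n+1}}
\pmod{P^4}.
\]
These functions are a basis of solutions of the Picard--Fuchs equation
\begin{equation}\label{PF}\tag{PF}
\Big(\frac d{dt}\Big)^4 I=\kappa\, e^t\prod_{a}\prod_{m=1}^{l_a-1}
\Big(l_a\frac d{dt}+m\Big)\,I
\end{equation}
for the periods of the mirror family. In the variable $T=I_1/I_0$ one has
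\begin{equation}\label{M}\tag{M}
\sum_{k=0}^3\frac{I_k}{I_0}P^k=e^{PT}+\frac{P^2}{\kappa}\sum_{d=1}^\infty
n_dd^3\sum_{k=1}^\infty\frac{e^{(P+kd)T}}{(P+kd)^2}\pmod{P^4},
\end{equation}
and the four components of \eqref{M} are a basis of solutions of
\[
\Big(\frac d{dT}\Big)^2\frac1{K(e^T)}\Big(\frac d{dT}\Big)^2J=0,\qquad
K(q)=\kappa+\sum_{d=1}^\infty n_dd^3\frac{q^d}{1-q^d}.
\]
\end{main}

The quintic is the case $n=4$, $l_1=\kappa=5$, where the formula was predicted in
\cite{COGP}. Its mirror family is $u_0+\dots+u_4=1$, $u_0\cdots u_4=e^t$; the
general one is recalled in Section 5. As in \cite{G}, the numbers $n_d$ are
obtained from Kontsevich's Euler class integrals \cite{Kn} through the multiple
cover formula \cite{AM,Ma}; see \eqref{Nd}.

Givental's proof (see also the expositions \cite{Pa,Ro}) compares a generating
series of curves with a hypergeometric series by means of two properties. One is
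a recursion for all the non-zero poles. The other is a polynomiality property,
obtained from stable maps to $\CC P^n\times\CC P^1$ (the graph space) and a
morphism from this space to a projective space of polynomials. Both properties
then have to be carried through the change of variables. The proof closest to
ours is that of Lian, Liu and Yau \cite{LLY}. They saw that of the whole
recursion only the contribution of a multiple cover of a line is needed. Our
Proposition \ref{pole} is their ``linking'', and our induction ends, like their
uniqueness theorem, by counting the roots of a polynomial. However, they keep
the graph space and the morphism, which supply their ``Euler data'' identity,
and they too must show that this identity survives the change of variables.

Later proofs use other constructions. Bertram \cite{Be} applies MacPherson's
graph construction along the boundary of the graph space. Gathmann \cite{Ga}
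relies on relative Gromov--Witten invariants, Coates and Givental \cite{CG} on
the quantum Riemann--Roch theorem, and Ciocan-Fontanine and Kim \cite{CFK} on
quasimaps. Iritani's short argument \cite{Ir} uses shift operators and concerns
toric manifolds rather than their subvarieties. Recently Cavenaghi, Katzarkov
and Kontsevich \cite[\S2.3.2]{CKK} derived the quintic formula from the critical
point identities for the sum over trees of \cite{Kn}.

We need none of these constructions, and neither the recursion nor the
polynomiality property. Instead we apply the Picard--Fuchs operator to the
difference of the two series. The quantum differential equation then shows that
the first non-zero term of the difference has a denominator of degree only
$n+1$, whatever the degree of the curves. Linking gives its numerator more roots
than its degree permits. The ingredients are known, and are credited and proved
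below. This way of combining them is, to my knowledge, new. The only results
about stable maps used without proof are the foundational facts (A)--(C) of
Section 1.

\section{Stable maps to projective space}

Let $Y=\CC P^n$ with $n\ge1$, and let $E=\cO(l_1)\oplus\dots\oplus\cO(l_r)$ with
all $l_a>0$. The torus $G=(\CC^\times)^{n+1}\times(\CC^\times)^r$ acts on $Y$ and
$E$: the first factor scales the coordinates and the second scales the summands
of $E$. With rational coefficients,
\[
\Lambda:=H_G^*(pt)=\QQ[\la_0,\dots,\la_n,\la'_1,\dots,\la'_r],\qquad
R:=H^*_G(Y)=\Lambda[p]\Big/\prod_{k=0}^n(p-\la_k).
\]
The summands of $E$ have Chern classes $l_ap-\la'_a$. The summands of the middle
term of the Euler sequence $0\to\cO\to\cO(1)^{n+1}\to T_Y\to0$ have Chern
classes $p-\la_k$. We write $\gamma|_i$ for the restriction of $\gamma\in R$ to
the $i$-th fixed point $y_i$, that is, for its value at $p=\la_i$. A class is
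zero if all its restrictions are.

For $d>0$ let $Y_{k,d}$ be the moduli space of stable maps
$\phi:(C,x_1,\dots,x_k)\to Y$ of genus $0$ and degree $d$. Denote the evaluation
maps by $e_1,\dots,e_k$, and the equivariant Chern class of the cotangent line at
$x_1$ by $\psi$.

\medskip

{\bf (A) Smoothness} \cite{Kn,BM,FP}. The space $Y_{k,d}$ is a compact connected
non-singular orbifold of dimension $(n+1)d+n+k-3$. Maps with smooth domain are
dense, and the tangent space at such a map is
$H^0(\phi^*T_Y)/H^0(T_C(-\sum x_i))$. The forgetful map
$\pi:Y_{k+1,d}\to Y_{k,d}$ is the universal curve; we denote its sections by
$\Sigma_1,\dots,\Sigma_k$. Each $e_i$ is a submersion, since $Y$ is homogeneous.
The spaces $H^0(C,\phi^*E)$ and $H^0(C,\phi^*E(-x_1))$ form vector bundles $E_d$
and $E'_d$, pulled back from $Y_{0,d}$ and $Y_{1,d}$ respectively. The
corresponding groups $H^1$ vanish, and $E_d/E'_d=e_1^*E$.

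\medskip

{\bf (B) Boundary divisors} \cite[\S1.2]{Pa}. For $d'+d''=d$ with $d',d''>0$ put
\[
B_{d',d''}=Y_{2,d'}\times_YY_{2,d''},\qquad
\hat B_{d',d''}=Y_{2,d'}\times_YY_{3,d''},
\]
the fiber products being taken over $e_2$ and $e_1$. Gluing maps them onto
divisors in $Y_{2,d}$ and $Y_{3,d}$, on which $x_1$ lies on the part of degree
$d'$ and the other marked points lie on the part of degree $d''$. One has
\begin{equation}\label{psi}
\psi=\pi^*\psi+[\Sigma_1]\ \text{ on }Y_{k+1,d}\ (k\ge1),\qquad
\psi=[\Sigma_2]+\sum[\hat B_{d',d''}]\ \text{ on }Y_{3,d}.
\end{equation}
These formulas hold equivariantly, because they describe the zero divisors of
invariant sections. The first section is the natural map between the two
cotangent lines. The second is the value at $x_1$ of the logarithmic $1$-form on
$C$ with residues $1$ at $x_2$ and $-1$ at $x_3$.

\medskip

{\bf (C) Localization} \cite{AB,Kn,GP}. On a compact non-singular $G$-orbifold $M$,
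\[
\int_M\alpha=\sum_F\int_F\frac{\alpha|_F}{\Eu(N_F)} .
\]
Here $F$ runs over the components of the fixed locus, $\Eu$ is the equivariant
Euler class, and a point with $d$ automorphisms has degree $1/d$. If a stable
map is fixed, then a finite cover of $G$ acts on its domain, fixing the special
(marked or singular) points. On a contracted component the action is trivial.
Any other component covers a coordinate line by $\zeta\mapsto\zeta^m$, and its
special points lie in $\{0,\infty\}$.

\section{The quantum differential equation}

Define $\Lambda$-linear operators on classes $\gamma\in R$ by
$S_0\gamma=\gamma$, $A_0\gamma=p\gamma$ and, for $d>0$,
\[
S_d\gamma=e_{1*}\frac{\Eu(E'_d)\,e_2^*\gamma}{\hbar-\psi},\qquad
A_d\gamma=d\;e_{1*}\big(\Eu(E'_d)\,e_2^*\gamma\big).
\]
The push-forwards are taken from $Y_{2,d}$, and fractions are always expanded at
$\hbar=\infty$. The series $S(q)=\sum q^dS_d$ and $A(q)=\sum q^dA_d$ act on
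$R((\hbar^{-1}))[[q]]$. All we shall need to know about $A$ is that it does not
involve $\hbar$. The series to be computed is
\[
Z(q)=\sum_{d\ge0}q^dZ_d:=S(q)\,1 .
\]
Since $E'_d$ comes from $Y_{1,d}$, we have $e_{1*}\Eu(E'_d)=0$, and therefore
\begin{equation}\label{asym}
Z=1+O(\hbar^{-2}).
\end{equation}

The next statement is the quantum differential equation \cite{Db,G}. We derive it
from the divisor relation \eqref{LP}, which is due to Lee and Pandharipande
\cite{LP}.

\begin{prop}\label{qde}
$\displaystyle pS+\hbar q\frac{dS}{dq}=SA$.
\end{prop}

\begin{proof}
Equate the two expressions \eqref{psi} for $\psi$ on $Y_{3,d}$, multiply by
$e_3^*p$, and push forward by $\pi$. The class $e_3^*p$ has degree $d$ on the
fibers of $\pi$, and degree $d''$ on the fibers of
$\hat B_{d',d''}\to B_{d',d''}$. Hence on $Y_{2,d}$
\begin{equation}\label{LP}
d\psi+e_1^*p=e_2^*p+\sum d''[B_{d',d''}],
\end{equation}
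or equivalently
\[
e_1^*p+d\hbar=d(\hbar-\psi)+e_2^*p+\sum d''[B_{d',d''}].
\]
Multiply this by $\Eu(E'_d)\,e_2^*\gamma/(\hbar-\psi)$ and apply $e_{1*}$. The
left side gives $(p+d\hbar)S_d\gamma$. The first two terms on the right give
$S_0A_d\gamma$ and $S_dA_0\gamma$.

For a curve $C=C'\cup C''$ in $B_{d',d''}$, glued at $x$, there is an exact
sequence
\[
0\to H^0(C'',\phi^*E(-x))\to H^0(C,\phi^*E(-x_1))\to H^0(C',\phi^*E(-x_1))\to0 .
\]
So $\Eu(E'_d)$ restricts to $\Eu(E'_{d'})\Eu(E'_{d''})$. Moreover $e_1$ and $\psi$
come from the first factor of $B_{d',d''}$, and $e_2$ from the second.
Integrating over the second factor first, we find that the term
$d''[B_{d',d''}]$ gives $S_{d'}A_{d''}\gamma$. Thus
$(p+d\hbar)S_d=\sum_{m=0}^dS_mA_{d-m}$, which is also true for $d=0$.
\end{proof}

Put $D=p+\hbar q\,d/dq$. For series $f\in1+q\QQ[[q]]$, $\tau\in q\QQ[[q]]$ and
$\sigma\in q\Lambda[[q]]$ consider the transform
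\begin{equation}\label{tilde}
\tilde Z(q)=f\,e^{(\tau p+\sigma)/\hbar}\,Z(qe^\tau).
\end{equation}

\begin{cor}\label{lead}
Let $\cL$ be a polynomial in the operators $q$ and $D$ with coefficients in
$\Lambda[\hbar]$. If $\cL\tilde Z=q^dU+O(q^{d+1})$ with $U\in R((\hbar^{-1}))$,
then $U\in R[\hbar]$.
\end{cor}

\begin{proof}
Put $\tilde S=f\,e^{(\tau p+\sigma)/\hbar}S(qe^\tau)$, so that
$\tilde Z=\tilde S\,1$, and let a dot denote $q\,d/dq$. By Proposition \ref{qde}
and the chain rule,
\[
D(\tilde Sv)=\tilde S\Big(\hbar\dot v+\hbar\frac{\dot f}{f}\,v+\dot\sigma v
+(1+\dot\tau)A(qe^\tau)\,v\Big).
\]
No negative powers of $\hbar$ are introduced inside the bracket. Hence
$\cL\tilde Z=\tilde Sv$ for some $v\in R[\hbar][[q]]$. As $\tilde S=1+O(q)$, the
series $\tilde Sv$ and $v$ have the same lowest term in $q$.
\end{proof}

\section{Multiple covers of lines}

We shall compare $Z$ with the hypergeometric series
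\[
Z^*(q)=\sum_{d\ge0}q^dZ^*_d,\qquad
Z^*_d=\frac{\prod_{a=1}^r\prod_{m=1}^{l_ad}(l_ap-\la'_a+m\hbar)}
{\prod_{k=0}^n\prod_{m=1}^d(p-\la_k+m\hbar)} .
\]

\begin{prop}[cf.\ \cite{LLY}]\label{pole}
Each $Z_d|_i$ is a rational function of $\hbar$ over the field of fractions of
$\Lambda$. Let $d>0$, $j\ne i$ and $w=(\la_j-\la_i)/d$. Then the functions
$Z_{d'}|_i$ with $d'<d$, and the difference $(Z_d-Z^*_d)|_i$, are regular at
$\hbar=w$.
\end{prop}

\begin{proof}
By (A) the fiber $M=e_1^{-1}(y_i)\subset Y_{2,d}$ is non-singular, and
\[
Z_d|_i=\int_M\frac{\Eu(E'_d)}{\hbar-\psi}.
\]
On a fixed component $F\subset M$ the class $\psi$ is the sum of a nilpotent class
and the weight $w_F$ of the cotangent line. So the contribution of $F$ in (C) is
a rational function whose only possible pole is $\hbar=w_F$.

If the component of $C$ through $x_1$ is contracted, then $w_F=0$. Otherwise it
covers a line $y_iy_k$ with some degree $m\le d$, and $w_F=(\la_k-\la_i)/m$. This
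equals $w$ only for $(k,m)=(j,d)$. The same description in degree $d'<d$ shows
that $Z_{d'}|_i$ is regular at $w$.

If $(k,m)=(j,d)$, any further components of $C$ are contracted. A contracted
branch needs two marked points to be stable, and only $x_2$ is available. Hence
the pole at $w$ comes from a single point of $M$: the cover
$\phi(\zeta)=\zeta^d$ of the line $y_iy_j$, with $x_1=0$ and $x_2=\infty$. It has
$d$ automorphisms.

The coordinate $\zeta$ has weight $w$. So if an equivariant line bundle on $C$ has
degree $b\ge0$ and weight $u$ at $x_1$, its sections vanishing at $x_1$ have
weights $u+w,\dots,u+bw$. This gives the weights of $E'_d$. Since $\cO(-x_1)$ has
no cohomology, the Euler sequence shows in the same way that
$H^0(\phi^*T_Y(-x_1))$ has weights
\[
\la_i-\la_k+mw,\qquad 0\le k\le n,\quad 1\le m\le d .
\]
Exactly one of them is zero, the one with $(k,m)=(j,d)$. The tangent space to $M$
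is the quotient by the invariant vector field $\zeta\,\partial/\partial\zeta$,
which removes this weight. The contribution of $\phi$ is therefore
\[
\frac1{d(\hbar-w)}\cdot
\frac{\prod_a\prod_{m=1}^{l_ad}(l_a\la_i-\la'_a+mw)}
{\prod_{(k,m)\ne(j,d)}(\la_i-\la_k+mw)} .
\]
This is also the polar part of $Z^*_d|_i$ at $w$, because the factor of its
denominator with $(k,m)=(j,d)$ is $\la_i-\la_j+d\hbar=d(\hbar-w)$.
\end{proof}

\section{Complete intersections with $l_1+\dots+l_r\le n+1$}

Suppose that $\nu=n+1-\sum l_a\ge0$, and put $c_d=\prod_a(l_ad)!/(d!)^{n+1}$. Then
\[
Z^*_d=\frac{c_d}{\hbar^{\nu d}}\cdot
\frac{\prod_a\prod_{m=1}^{l_ad}\big(1+\frac{l_ap-\la'_a}{m\hbar}\big)}
{\prod_k\prod_{m=1}^d\big(1+\frac{p-\la_k}{m\hbar}\big)} .
\]
Consequently
\begin{equation}\label{asym*}
Z^*=f\cdot\Big(1+\frac{\tau p+\sigma}{\hbar}\Big)+O(\hbar^{-2})
\end{equation}
with the following $f,\tau,\sigma$. If $\nu\ge2$, then $f=1$ and $\tau=\sigma=0$.
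If $\nu=1$, then $f=1$, $\tau=0$ and $\sigma=l_1!\cdots l_r!\,q$. If $\nu=0$, then
\[
f=\sum_{d\ge0}c_dq^d,\qquad f\tau=\sum_al_a(g_{l_a}-g_1),\qquad
f\sigma=g_1\sum_k\la_k-\sum_a\la'_ag_{l_a},
\]
where $g_l=\sum_{d>0}c_dq^d\,(1+\frac12+\dots+\frac1{ld})$.

\begin{thm}\label{mirror}
With these $f,\tau,\sigma$,
\[
Z^*(q)=f\,e^{(\tau p+\sigma)/\hbar}\,Z(qe^\tau).
\]
\end{thm}

The three cases are Theorems 9.5, 10.7 and 11.6 of \cite{G}. The coefficients of
both sides lie in $R$, so we may put $\la=\la'=0$. Then $p$ becomes the ordinary
hyperplane class $P$, with $P^{n+1}=0$, and the coefficient of each $q^d$ becomes
a polynomial in $\hbar^{-1}$. This gives the Calabi--Yau mirror formula in all
dimensions.

\begin{cor}\label{CY}
If $\sum l_a=n+1$, then in ordinary cohomology
\[
e^{Pt/\hbar}Z^*(e^t)=f(e^t)\,e^{PT/\hbar}Z(e^T),\qquad T=t+\tau(e^t).
\]
\end{cor}

\begin{proof}[Proof of Theorem \ref{mirror}]
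Consider the operator
\[
\cL=\prod_{k=0}^n(D-\la_k)-q\prod_{a=1}^r\prod_{m=1}^{l_a}(l_aD-\la'_a+m\hbar).
\]
On the coefficient of $q^d$ the operator $D$ acts as $p+d\hbar$. Hence
$\cL Z^*=0$: the constant term is $\prod(p-\la_k)=0$, and the other terms vanish
by the definition of $Z^*_d$.

Let $\tilde Z$ be the right side of the theorem. It agrees with $Z^*$ at $q=0$.
Assume by induction that for some $d>0$
\[
\tilde Z-Z^*=q^d\delta+O(q^{d+1}).
\]
We must show that $\delta=0$. Applying $\cL$ gives
\[
\cL\tilde Z=q^dU+O(q^{d+1}),\qquad U=\delta\prod_{k=0}^n(p-\la_k+d\hbar).
\]
By Corollary \ref{lead}, $U$ is a polynomial in $\hbar$. By \eqref{asym} and
\eqref{asym*}, $\delta=O(\hbar^{-2})$. So $U$ has degree at most $n-1$.

On the other hand, expanding \eqref{tilde} in $q$ shows that
\[
\delta=Z_d-Z^*_d+\sum_{d'<d}b_{d'}Z_{d'},\qquad b_{d'}\in R[\hbar^{-1}].
\]
By Proposition \ref{pole}, $\delta|_i$ is regular at the $n$ distinct points
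$\hbar=(\la_j-\la_i)/d$, $j\ne i$. Therefore $U|_i$ vanishes at these $n$ points,
and so it is zero. Thus $\delta|_i=0$ for every $i$, and $\delta=0$.
\end{proof}

\section{Calabi--Yau $3$-folds}

It remains to rewrite Corollary \ref{CY} in the form stated in the introduction.
The computations needed for this are classical. Let $\sum l_a=n+1$ and $n=r+3$,
and put $\la=\la'=0$, $\hbar=1$. The rank of $E_d$ now equals $\dim Y_{0,d}$, and
the virtual numbers $n_d$ are determined by
\begin{equation}\label{Nd}
N_d:=\int_{Y_{0,d}}\Eu(E_d)=\sum_{k\mid d}\frac{n_{d/k}}{k^3}.
\end{equation}

\begin{lem}\label{Zd}
For $d>0$ one has $\kappa Z_d=N_d\,(dP^2-2P^3)$ modulo $P^4$.
\end{lem}

\begin{proof}
Since $\Eu(E_d)=\kappa\,e_1^*P^r\,\Eu(E'_d)$, the coefficient of $P^k$ in
$\kappa Z_d$, for $0\le k\le3$, is
\[
\int_{Y_{2,d}}\Eu(E_d)\,\frac{e_1^*P^{3-k}}{1-\psi}.
\]
The class $\Eu(E_d)$ is $N_d$ times the class of a general fiber of
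$Y_{2,d}\to Y_{0,d}$. A general map is an embedding of $\CC P^1$, so this fiber
is $\CC P^1\times\CC P^1$. Let $\xi_1,\xi_2$ be the point classes of the factors.
On the fiber $e_1^*P=d\,\xi_1$, and the first formula in \eqref{psi} gives
$\psi=-2\xi_1+(\xi_1+\xi_2)=\xi_2-\xi_1$. So the integral equals
$0,\,0,\,dN_d,\,-2N_d$ for $k=0,1,2,3$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Modulo $P^4$, Corollary \ref{CY} and Lemma \ref{Zd} say that
\begin{equation}\label{final}
\sum_{k=0}^3I_k(t)P^k=f(e^t)\,e^{PT}\Big(1+\frac1\kappa\sum_{d>0}
N_d\,(dP^2-2P^3)\,e^{dT}\Big),
\end{equation}
with $T=t+\tau(e^t)$. The coefficients of $1$ and $P$ give $I_0=f$ and
$I_1/I_0=T$. Formula \eqref{M} now follows from \eqref{Nd} and the identity
\[
\frac{d^3P^2}{(P+kd)^2}=\frac{kdP^2-2P^3}{k^3}\pmod{P^4}.
\]
The hypergeometric series converge for small $|e^t|$, and hence so do the series
in \eqref{M}.

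The second $T$-derivative of the right side of \eqref{M} is
$P^2e^{PT}K(e^T)/\kappa$. Dividing by $K$ and differentiating twice more gives a
multiple of $P^4=0$. The four components are linearly independent, since their
terms of order zero in $e^T$ are $T^k/k!$.

For $d>0$ we have
\[
(P+d)^4Z^*_d=\kappa\prod_a\prod_{m=1}^{l_a-1}\big(l_a(P+d-1)+m\big)\,Z^*_{d-1}.
\]
Together with $P^4=0$ this shows that the $I_k$ satisfy \eqref{PF}. They are
independent, since their terms of order zero in $e^t$ are $t^k/k!$. The
assertion about periods is Proposition \ref{periods} below.
\end{proof}

{\em Control example.} For the quintic,
\[
Z^*_1=120+770P+575P^2+\dots,\qquad
Z^*_2=113400+810225P+\tfrac{4208175}{4}P^2+\dots
\]
The coefficients of $e^tP^2$ and $e^{2t}P^2$ in \eqref{final} give $N_1=2875$ and
$N_2=4876875/8$. Thus $n_1=2875$ and $n_2=609250$, the known numbers of lines and
conics.

\bigskip

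We finish with the mirror family. Divide the variables $u_0,\dots,u_n$ into $r$
groups of sizes $l_1,\dots,l_r$. Let $F_a$ be the sum of the $a$-th group and let
$F_0=u_0\cdots u_n$. The family and its holomorphic $3$-form are
\[
X'_t=\{F_0=e^t,\ F_1=\dots=F_r=1\},\qquad
\omega=\frac{du_0\wedge\dots\wedge du_n}{dF_0\wedge\dots\wedge dF_r}.
\]
For the Calabi--Yau compactifications and their Hodge numbers, which play no part
here, see \cite{COGP,Ba,BVS}. The following fact is well known and is included
for completeness.

\begin{prop}\label{periods}
The integrals of $\omega$ over a continuous family of compact $3$-cycles in the
non-singular fibers $X'_t$ satisfy \eqref{PF}.
\end{prop}

\begin{proof}
Extend the cycles to the nearby fibers $F_0=e^t$, $F_a=s_a$. For a polynomial
$\varphi(u)$ let $[\varphi]$ be the integral of $\varphi\,\omega$, a function of
$t,s_1,\dots,s_r$. Up to a constant factor it is the integral of
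\[
\frac{\varphi}{(\log F_0-t)\prod_a(F_a-s_a)}\;
\frac{du_0}{u_0}\wedge\dots\wedge\frac{du_n}{u_n}
\]
over a tube around the cycle. The Lie derivative of this form along
$u_i\,\partial/\partial u_i$ is exact. For $u_i$ in the $a$-th group this gives
\begin{equation}\label{parts}
[u_i\,\partial\varphi/\partial u_i]=\partial_t[\varphi]+\partial_{s_a}[u_i\varphi].
\end{equation}

Fix $a$ and a monomial $\chi$ in the variables of the other groups, and write
$l=l_a$, $s=s_a$. Let $\beta_k$ be the average of $[\chi\mu]$ over the square-free
monomials $\mu$ of degree $k$ in the $a$-th group. Apply \eqref{parts} to
$\varphi=\chi\mu$, first with $u_i$ not dividing $\mu$, and then summing over the
whole group. After averaging we get
\[
\partial_t\beta_{k-1}=-\partial_s\beta_k,\qquad
k\beta_k=l\,\partial_t\beta_k+\partial_s(s\beta_k).
\]
At $s=1$ this yields $\partial_t\beta_{k-1}=(l\partial_t-k+1)\beta_k$. Also
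$\beta_0=l\beta_1$ there, because $F_a=1$. Hence
\[
\partial_t^{\,l-1}\beta_0=l\prod_{m=1}^{l-1}(l\partial_t-m)\,\beta_l .
\]
Use this for $a=1,\dots,r$ in turn, with $\chi$ the product of the variables in
the preceding groups. Since $\sum(l_a-1)=4$ and $[F_0]=e^t[1]$, we obtain
\[
\partial_t^4[1]=\kappa\prod_a\prod_{m=1}^{l_a-1}(l_a\partial_t-m)\,\big(e^t[1]\big).
\]
Moving $e^t$ to the left gives \eqref{PF}.
\end{proof}

\end{document}
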